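\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\YM}{\operatorname{YM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Local minima of the Yang--Mills energy on flat tori]
{Local minima of the Yang--Mills energy on flat tori:\\
non-instantons in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

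\section*{Introduction}

On a manifold with many symmetries, local minima of the Yang--Mills
energy tend to satisfy a first order equation. For homogeneous
manifolds of dimension four this is a theorem. In this paper we ask
whether it remains true for flat tori of higher dimension. We show that
it fails from dimension five on, already for the trivial
$SU(3)$-bundle. We first recall the known results.

A connection with curvature $F$ on a closed oriented Riemannian
$n$-manifold is called an {\em instanton} if
\[
*F=-F\wedge\Omega
\]
for some closed $(n-4)$-form $\Omega$ (see \cite{tian}). Self-dual and
anti-self-dual connections, Hermitian Yang--Mills $SU(r)$-connections,
and $G_2$- and $Spin(7)$-instantons are all of this kind. The energy of
an instanton is a multiple of $\int\tr(F\wedge F)\wedge\Omega$, so an
instanton on a trivial bundle is flat.

On $S^4$ the trivial $SU(2)$-bundle carries non-flat critical points of
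the energy \cite{ssu}. They are not local minima: Bourguignon, Lawson
and Simons \cite{bls,bl} proved that a weakly stable Yang--Mills
connection on $S^4$ with group $SU(2)$ or $SU(3)$ is self-dual or
anti-self-dual (see also \cite{gexiao}). For $SU(2)$, Bourguignon and
Lawson extended this to all compact oriented homogeneous four-manifolds,
where abelian connections have to be allowed as well. Stern
\cite[Theorem 1.1]{stern} treated every compact group:

\begin{quote}
If $A$ is a local minimum on a compact oriented homogeneous
four-manifold, then the self-dual and anti-self-dual parts of its
curvature take their values in two commuting parallel subbundles of the
adjoint bundle.
\end{quote}

In particular, if the group is simple and equal to the holonomy group
of $A$, then $A$ is an instanton.

In higher dimensions, Simons showed that there are no non-flat weakly
stable Yang--Mills connections on $S^n$ for $n\geq5$ (see \cite{bl},
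and \cite{kot,hanwen} for other spaces). Stern \cite{stern} and Huang
\cite{huang} looked for analogues of the four-dimensional theorem in
special holonomy. Huang proves that stable connections are instantons
under an additional harmonicity hypothesis on the curvature.

Flat tori are homogeneous and have trivial holonomy. They carry stable
connections which are not instantons, such as those of Taylor
\cite{taylor} in dimensions six and eight, but these are abelian with
constant curvature. The question, to which we know of no earlier
answer, is whether a local minimum with full holonomy must be an
instanton. Its counterpart for minimal surfaces is well known: stable
oriented minimal surfaces in flat four-tori are holomorphic
\cite{micallef}, and Arezzo and Micallef \cite{am} found
non-holomorphic ones in tori of higher dimension by deforming
holomorphic curves.

Our examples are not deformations of instantons. We work on the torus
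\[
M=Y\times X\times S,\qquad Y=X=\bR^2/\bZ^2,\qquad S=\bR/8\ell\bZ,
\qquad \ell=\tfrac{2\sqrt5}{11},
\]
with the flat metric
\[
g_R=dy_1^2+dy_2^2+R^2(dx_1^2+dx_2^2)+R^4dt^2 .
\]
The picture behind the proof is the following. For large $R$, an
$SU(3)$-connection of bounded energy is almost flat along $Y$. It
therefore describes three points which move with $t$ in the jacobian of
$Y$. Each point carries a line bundle on $X$, and we arrange for the
degrees to be $1$, $0$ and $-1$. While the second point coincides with
one of the others, the sum of their two line bundles can be replaced by
a stable bundle of rank two, which has less energy. So the points stick
together when they meet.

In Section \ref{sectloop} we give a periodic motion $\gamma$ of three
such points and show that its only small deformations which do not
raise the energy are the translations in $t$. In Section \ref{secthol}
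we define the connections which follow $\gamma$ and construct some with
almost the energy of $\gamma$. In Section \ref{sectlow} we show that
they are surrounded by an energy barrier. In Section \ref{sectmin} we
minimize behind this barrier and compute the holonomy. Three auxiliary
facts are collected in Section \ref{sectapp} (the Appendix). The
outcome is the following

\begin{theorem}\label{main}
There is a flat torus of dimension $n$ on whose trivial $SU(3)$-bundle
the Yang--Mills energy has a smooth local minimum with holonomy group
$SU(3)$ if and only if $n\geq5$. More precisely:
\begin{enumerate}
\item if $R$ is large enough, such a local minimum exists on $(M,g)$
for every translation-invariant metric $g$ sufficiently close to $g_R$;
\item its pull-back to the product of $(M,g)$ with any closed connected
Riemannian manifold is again a local minimum with holonomy group
$SU(3)$.
\end{enumerate}
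\end{theorem}

These connections are not instantons for any $\Omega$, and their adjoint
bundles have no non-zero proper parallel subbundles. The ``only if''
part of the theorem is a consequence of Stern's result.

Several of the ideas come from earlier work. Local minima were obtained
from isolated local minima of a limit functional by Kohn and Sternberg
\cite{ks}. Shrinking a surface in order to replace connections by maps
to its space of flat connections is the adiabatic limit of Dostoglou
and Salamon \cite{ds}. The graph traced by $\gamma$ is a non-planar
relative of the string networks of \cite{sen} and of the planar webs
attached to monopole walls in \cite{cw}.

The construction needs a thin torus and three points. We do not know
whether there are such examples on every flat five-torus, or with group
$SU(2)$.

\section{Notation and Conventions}\label{notation}

Unless we say otherwise, a connection is a smooth $SU(3)$-connection on
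$M\times\bC^3$. For a matrix $B$ we put $|B|^2=\tr BB^*$. The curvature
of $A$ is denoted by $F_A$ or $F$, and its energy is
\[
\YM(A)=\frac1{4\pi^2}\int|F_A|^2 .
\]
We call $A$ a {\em local minimum} if $\YM(A')\geq\YM(A)$ for all $A'$ in
a $C^1$-neighborhood of $A$. A local minimum solves the Yang--Mills
equation and has non-negative second variation.

Until Section \ref{sectmin} the metric is $g_R$ with $R\geq1$. We write
$F_{YY}$, $F_{YX}$, $F_{XX}$, $F_{tY}$, $F_{tX}$ for the groups of
components of $F$ in the coordinates $(y,x,t)$. The squared norm of a
group is the sum of the squared norms of its components, whereas $|F|$
is measured with $g_R$. Put
\begin{align*}
m_A(t)^2&=\frac1{4\pi^2}\int_{Y\times X}|F_{tY}|^2\,dy\,dx,\\
r_A(t)&=\frac1{4\pi^2}\int_{Y\times X}\big(R^4|F_{YY}|^2+R^2|F_{YX}|^2
+|F_{XX}|^2+R^{-2}|F_{tX}|^2\big)\,dy\,dx
\end{align*}
and $e_A=m_A^2+r_A$. Then $\YM(A)=\int_Se_A\,dt$. We write
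$M_t=Y\times X\times\{t\}$. The degree of a line bundle on $M_t$ is its
degree on any $\{y\}\times X\times\{t\}$.

A loop $u$ in a compact metric space has {\em finite energy} if there
is $m\in L^2(S)$ with $d(u(t),u(t'))\leq\int_t^{t'}m$ for $t\leq t'$.
There is then a smallest such $m$, the speed $|u'|$, and it is almost
everywhere the limit of the difference quotients
\cite[Theorem 1.1.2]{ags}. Taking weak limits of speeds shows that
$\int|u'|^2$ is lower semicontinuous under uniform convergence.

Let $\Gamma=\bZ[i]$ and
\[
\fa=\{z=(z_+,z_0,z_-)\in\bC^3: z_++z_0+z_-=0\},
\]
with its standard real inner product. The functions
\[
p=z_0-z_+,\qquad q=z_0-z_-
\]
are coordinates on $\fa$. Let $W$ be the discrete group generated by
the permutations of $z_+,z_0,z_-$ and the translations by
$\fa\cap\Gamma^3$. We give $\cN=\fa/W$ the quotient distance. A point
is {\em regular} if $z_+,z_0,z_-$ are distinct modulo $\Gamma$, that
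is, if its stabilizer is trivial. Otherwise it is {\em singular}.

Let $\cQ$ be the space of conjugacy classes of pairs
$U=(U_1,U_2)\in SU(3)^2$, with the distance
\[
d(U,U')=\frac1{2\pi}\min_{h\in SU(3)}
\Big(\sum_{\nu=1}^2|U_\nu-hU'_\nu h^{-1}|^2\Big)^{1/2}.
\]
We identify $\cN$ with the classes of commuting pairs by
\[
z\longmapsto\big(\diag(e^{2\pi i\Re z_j}),\,
\diag(e^{2\pi i\Im z_j})\big).
\]
By Appendix \ref{appdist} this identification preserves the topology
and the speeds of loops.

\section{The loop $\gamma$ and the obstruction to its
deformations}\label{sectloop}

\subsection{} Let $V$ be the function on $\cN$ which equals $2$ at
regular points and $3/2$ at singular points. It is lower
semicontinuous. For a loop $u:S\to\cN$ of finite energy put
\[
J(u)=\int_S\big(|u'|^2+V(u)\big)\,dt .
\]

\subsection{}\label{defgamma} Let
$\gamma=(\gamma_+,\gamma_0,\gamma_-):S\to\fa$ be affine on each interval
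$I_k=[k\ell,(k+1)\ell]$, with the following values at $t=k\ell$:
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccc}
k&0&1&2&3&4&5&6&7\\ \hline
11p&0&4-2i&7-2i&11&11&7+2i&4+2i&0\\
11q&-2+4i&0&0&2+4i&2+7i&11i&11i&-2+7i
\end{array}
\]
We also write $\gamma$ for the induced loop in $\cN$.

Along $\gamma$ the real part of $p-q$ stays in $[2/11,9/11]$. The
function $p$ takes values in $\Gamma$ only on $I_3\cup I_7$, and $q$
only on $I_1\cup I_5$. So $\gamma(t)$ is singular exactly when
$t\in I_k$ with $k$ odd. It then lies on the complex hyperplane $H_k$,
where
\[
H_1=\{q=0\},\quad H_3=\{p=1\},\quad H_5=\{q=i\},\quad H_7=\{p=0\}.
\]
Its stabilizer is $\{1,\rho_k\}$, where $\rho_k$ is the reflection of
order two in $H_k$.

The velocity $v_k$ of $\gamma$ on $I_k$ is given by $v_{k+4}=-v_k$ and
\[
\begin{array}{ll}
\sqrt5\,v_0=(-1,\,1-i,\,i),&
\sqrt5\,v_1=(-1,\,\tfrac12,\,\tfrac12),\\[3pt]
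\sqrt5\,v_2=(-1,\,1+i,\,-i),\qquad&
\sqrt5\,v_3=(\tfrac i2,\,\tfrac i2,\,-i).
\end{array}
\]
These formulas show that
\begin{equation}\label{momentum}
v_k-v_{k-1}\ \hbox{ and }\ v_{k+1}-v_k\
\hbox{ are orthogonal to $H_k$ for $k$ odd.}
\end{equation}
Put $V_k=2$ for $k$ even and $V_k=3/2$ for $k$ odd. Since $|v_k|^2$ is
$4/5$ in the first case and $3/10$ in the second, we also have
\begin{equation}\label{energy}
V_k-|v_k|^2=6/5\quad\hbox{for all }k.
\end{equation}

Finally, the loop $\gamma$ in $\cN$ has no non-zero period in $S$. A
period preserves the set of singular times, so it is a multiple of
$2\ell$. If it were non-zero, $4\ell$ would be a period. But the
repeated coordinates of $\gamma(\ell)$ and $\gamma(5\ell)$ are
$(4-2i)/33$ and $(7+13i)/33$, which differ modulo $\Gamma$.

\begin{proposition}\label{rigid}
If a loop $u:S\to\cN$ of finite energy is uniformly close enough to
$\gamma$ and $J(u)\leq J(\gamma)$, then $u(t)=\gamma(t-\tau)$ for some
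$\tau\in S$.
\end{proposition}

\begin{proof}
For $k$ odd let $I_k^+=((k-\frac13)\ell,(k+\frac43)\ell)$. By
compactness and the discreteness of $W$, there is $\delta_0>0$ with the
following property: if $\omega\in W\setminus\{1\}$ and
$|\omega\gamma(t)-\gamma(t)|\leq2\delta_0$, then $t\in I_k^+$ and
$\omega=\rho_k$ for some odd $k$.

Suppose that $u$ is within $\delta_0$ of $\gamma$. Then $u(t)$ has a
representative in $\fa$ within $\delta_0$ of $\gamma(t)$. Outside the
intervals $I_k^+$ this representative is unique and regular. On the
closure of $I_k^+$ it is unique up to $\rho_k$. It defines there a
continuous path in $\fa/\rho_k$, with the same speed as $u$, which lies
on $H_k$ exactly when $u(t)$ is singular.

We claim that $u$ has a singular time in every $I_k^+$ if it is close
enough to $\gamma$. Otherwise, for some odd $k$, there are loops
$u_\alpha$ converging uniformly to $\gamma$ which are regular on $I_k$
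and satisfy $J(u_\alpha)\leq J(\gamma)$. Lower semicontinuity and
Fatou's Lemma give $\liminf J(u_\alpha)\geq J(\gamma)+\ell/2$, a
contradiction.

For $k$ odd let $t_k\leq t_{k+1}$ be the first and the last singular
time in $I_k^+$. Put $t_{k+8}=t_k+8\ell$ and $\ell_k=t_{k+1}-t_k$ for
all $k$. We define a loop $z:S\to\fa$. For $k$ even, $u$ is regular on
$(t_k,t_{k+1})$, and we let $z$ be its lift which agrees with the above
representative outside the intervals $I_j^+$. For $k$ odd, we let $z$ on
$[t_k,t_{k+1}]$ be the orthogonal projection to $H_k$ of the path in
$\fa/\rho_k$. The pieces fit together continuously, and $|z'|\leq|u'|$
almost everywhere.

Let $\xi$ be equal to $v_k$ on $(t_k,t_{k+1})$. The points $z(t_k)$ and
$\gamma(k\ell)$ both lie on $H_k$ if $k$ is odd, and on $H_{k-1}$ if
$k$ is even. By (\ref{momentum}),
\begin{align*}
\int_S\langle z',\xi\rangle
&=-\sum_{k=0}^7\langle z(t_k),v_k-v_{k-1}\rangle\\
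&=-\sum_{k=0}^7\langle\gamma(k\ell),v_k-v_{k-1}\rangle
=\int_S|\gamma'|^2 .
\end{align*}
We have $V(u)\geq V_k$ on $(t_k,t_{k+1})$. Using (\ref{energy}) and
$\sum\ell_k=8\ell$ we obtain
\begin{align*}
J(u)&\geq\int_S|z'|^2+\sum V_k\ell_k\\
&=\int_S|z'-\xi|^2+2\int_S|\gamma'|^2+\sum(V_k-|v_k|^2)\ell_k\\
&=\int_S|z'-\xi|^2+J(\gamma).
\end{align*}
So $z'=\xi$, and $u$ is singular on all of $[t_k,t_{k+1}]$ for $k$ odd.
In particular $z$ is a lift of $u$.

It remains to see that the lengths $\ell_k$ cannot be deformed. The
function $p$ increases by $1$ between $t_0$ and $t_3$, and by $-1$
between $t_4$ and $t_7$. The function $q$ increases by $i$ between $t_2$
and $t_5$, and by $-i$ between $t_6$ and $t_9$. These four conditions
read
\[
(2-i)\ell_k+\tfrac32\ell_{k+1}+(2+i)\ell_{k+2}=\sqrt5
\qquad(k\hbox{ even}).
\]
The imaginary parts show that the even lengths are all equal. The real
parts then show that the odd lengths are all equal and that
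$4\ell_0+\frac32\ell_1=\sqrt5$. Since $\ell_0+\ell_1=2\ell$, all the
lengths are equal to $\ell$. Finally $p(z(t_0))=q(z(t_1))=0$, so
$z(t)=\gamma(t-t_0)$.
\end{proof}

\section{The map $u_A:M\to\cQ$ and the connections which follow
$\gamma$}\label{secthol}

\subsection{} Let $A$ be a connection. For $a\in M$ and $\nu=1,2$, let
$U_\nu(a)$ be the holonomy of $A$ around the $y_\nu$-circle through
$a$. The class of $U=(U_1,U_2)$ is a gauge-invariant map
\[
u_A:M\longrightarrow\cQ .
\]
The formula for the variation of holonomy gives, for each coordinate
$\mu$,
\begin{equation}\label{varhol}
|\nabla_\mu U_\nu|(a)\leq\int_0^1|F_{\mu y_\nu}|\,dy_\nu ,
\end{equation}
where the integral is over the same circle. Using a parallel frame
along a path, we see that the speed of $u_A$ in a direction $v$ is at
most $\frac1{2\pi}|\nabla_vU|$, where
$|\nabla_vU|^2=|\nabla_vU_1|^2+|\nabla_vU_2|^2$.

\begin{lemma}\label{estu}
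\begin{enumerate}
\item For $t\leq t'$ we have
\[
\big\|d\big(u_A(\cdot,t),u_A(\cdot,t')\big)\big\|_{L^2(Y\times X)}
\leq\int_t^{t'}m_A .
\]
\item We have
$\int_M|U_1U_2-U_2U_1|^2\,dy\,dx\,dt\leq4\pi^2R^{-4}\YM(A)$.
\item For every $\epsilon>0$ there is $\theta>0$, independent of $R$
and $A$, with the following property. If $\sup|F|\leq3$, and if either
$r_A(t)\leq\theta R$ or $\int_t^{t+1/R}e_A\leq\theta$, then $u_A(M_t)$
has diameter at most $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{varhol}) with $\mu=t$ and the inequalities
of Cauchy--Schwarz and Minkowski. Integrating $\nabla_{y_2}U_1$ around
the $y_2$-circle gives $|U_1U_2-U_2U_1|\leq\int_Y|F_{YY}|$, hence (2).

For (3), fix $a\in M_t$ and put $f=d(u_A,u_A(a))$. By (\ref{varhol}),
\[
|df|^2\leq\frac1{4\pi^2}\sum_{\nu=1}^2\int_0^1|F|^2\,dy_\nu\leq1
\]
almost everywhere. The slab $Y\times X\times[t,t+1/R]$ is obtained from
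the Riemannian product $Y\times[0,R]^3$ by identifying faces. The
integral of $|df|^2$ over it is at most $2\int_t^{t+1/R}e_A$. We can
also restrict $f$ to $M_t$ and extend it to the slab independently of
$t$. Then only $F_{YY}$ and $F_{YX}$ enter (\ref{varhol}), and the
integral is at most $R^3\cdot2R^{-4}r_A(t)$. In both cases we conclude
by Appendix \ref{apposc}.
\end{proof}

\subsection{}\label{eigen} For $U\in SU(3)^2$ and $\zeta\in\bC$ put
$\lambda_1=e^{2\pi i\Re\zeta}$, $\lambda_2=e^{2\pi i\Im\zeta}$ and
\[
K(U,\zeta)=\sum_{\nu=1}^2(U_\nu-\lambda_\nu)^*(U_\nu-\lambda_\nu).
\]
When the smallest eigenvalue of this Hermitian matrix is simple, let
$P(U,\zeta)$ be the orthogonal projection onto its eigenline. The map
$P$ is defined on an open set, is smooth, and commutes with
conjugation. If the pair $U$ attached to a connection stays in a
compact invariant set on which $P(\cdot,\zeta)$ is defined, then
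\begin{equation}\label{control}
|\nabla_{x_\nu}P|\leq C|\nabla_{x_\nu}U|\qquad(\nu=1,2),
\end{equation}
where $C$ depends only on that set and on $\zeta$.

If $U$ is the commuting pair given by $z\in\fa$, then $K(U,\zeta)$ is
diagonal, and $P(U,\zeta)$, when defined, projects onto one of the
three coordinate lines. If $z_j$ differs modulo $\Gamma$ from the other
two coordinates and $\zeta$ is close to $z_j$, then $P(U,\zeta)$ is
defined and projects onto the $j$-th line.

\subsection{}\label{defU} The closed sets
\[
S_+=S\setminus(I_3^+\cup I_7^+),\qquad
S_-=S\setminus(I_1^+\cup I_5^+)
\]
cover $S$. Each consists of two arcs of length $7\ell/3$. For
$t\in S_\pm$ the coordinate $\gamma_\pm(t)$ differs modulo $\Gamma$
from the other two. Choose $\tau_0\in(0,\ell/2)$ such that, for
$t\in S_\pm$ and $|\tau|\leq\tau_0$, the map
$P(\gamma(t-\tau),\gamma_\pm(t))$ is the projection onto the line with
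index $\pm$.

We now fix $\delta>0$ so small that the following hold.
\begin{itemize}
\item[(a)] Proposition \ref{rigid} applies to the loops with
$d(u(t),\gamma(t))\leq\delta$ for all $t$, and gives
$|\tau|\leq\tau_0$. This is possible because $\gamma$ has no non-zero
period.
\item[(b)] If $t\in S_\pm$ and $d(U,\gamma(t))\leq\delta$, then
$P(U,\gamma_\pm(t))$ is defined.
\item[(c)] If $d(U,\gamma(\ell))\leq\delta$, then neither $U_1$ nor
$U_2$ has two opposite eigenvalues, or an eigenvalue whose cube is $1$.
This is possible because $33\gamma(\ell)=(-8+4i,4-2i,4-2i)$, so that
the eigenvalues at $\gamma(\ell)$ are primitive $33$rd roots of unity.
\end{itemize}

For $0<\epsilon\leq\delta$ let $\cU_0(\epsilon)$ be the set of
connections $A$ such that
\begin{itemize}
\item $d(u_A(y,x,t),\gamma(t))\leq\epsilon$ at every point of $M$, and
\item for $t\in S_\pm$, the image $L_\pm$ of $P(U,\gamma_\pm(t))$ has
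degree $\pm1$ on $M_t$.
\end{itemize}
Let $\cU(\epsilon)$ be the set of all their translates in the variable
$t$. It is gauge-invariant. Holonomy depends continuously on the
connection, degrees are locally constant and $S$ is compact. Therefore
$\cU(\epsilon)$ is closed under uniform convergence, and $\cU(\delta)$
contains a $C^0$-neighborhood of every element of $\cU(\delta/2)$.

\begin{lemma}\label{test}
For large $R$ there are connections $A_R\in\cU(\delta)$ such that
$\sup|F_{A_R}|\to0$ and $\YM(A_R)\to J(\gamma)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $L$ be a Hermitian line bundle of degree $1$ on $X$ with a
connection of constant curvature. Let $B$ be the direct sum connection
on $L\oplus\cO\oplus L^{-1}$. Like every $SU(3)$-bundle on a surface,
this bundle is trivial.

The direct image of a line bundle of degree $1$ and constant curvature
on a double cover of $X$ has curvature $-\pi i\,dx_1\wedge dx_2$ times
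the identity. As a smooth Hermitian bundle it is isomorphic to
$L\oplus\cO$. After adding a closed scalar form to its connection, we
may assume that the determinant is the given connection on $L$. So
there is a traceless skew-Hermitian $1$-form $\beta_+$ on $X$, with
values in the endomorphisms of $L\oplus\cO$, such that
\[
|F_{B+\beta_+}|^2=4\pi^2(\tfrac12+1),\qquad\hbox{whereas}\qquad
|F_B|^2=4\pi^2\cdot2 .
\]
Here the norms are those of the unit torus. Define $\beta_-$ in the
same way from $\cO\oplus L^{-1}$.

Put $\beta_3=\beta_7=\beta_+$ and $\beta_1=\beta_5=\beta_-$. Let
$(c_1,c_3,c_5,c_7)=(0,1,i,0)$ be the constants in the equations of the
$H_k$, and put
\[
h_k=\diag\big(1,\,e^{2\pi i(y_1\Re c_k+y_2\Im c_k)},\,1\big).
\]
Choose smooth functions $\chi_k:S\to[0,1]$ supported in $I_k$, equal to
$1$ on $I_k$ except within $1/R$ of its ends, with $\chi_k'=O(R)$.
Choose smooth loops $z_R$ in $\fa$ with uniformly bounded derivatives
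which agree with $\gamma$ on the $I_k$ with $k$ odd, and also at
distance more than $1/R$ from $\ell\bZ$. Define
\[
A_R=B-2\pi i\big(\diag(\Re z_R)\,dy_1+\diag(\Im z_R)\,dy_2\big)
+\sum_{k\ \mathrm{odd}}\chi_k\,h_k\beta_kh_k^{-1}.
\]

Since $z_R(I_k)\subset H_k$, the form $h_k\beta_kh_k^{-1}$ is parallel
along $Y$ for $t\in I_k$. Hence $F_{YY}=F_{YX}=0$. Next,
$|F_{tY}|=2\pi|z_R'|$ and $F_{XX}$ is bounded. Outside a set of times
of measure $O(1/R)$ we have $|F_{XX}|^2=4\pi^2V(\gamma)$ and
$F_{tX}=0$. On that set $F_{tX}=O(R)$. It follows that
$\YM(A_R)=J(\gamma)+O(1/R)$ and $\sup|F|=O(R^{-2})$. Finally $u_{A_R}$
is the class of $z_R$, and $L_\pm=L^{\pm1}$ for large $R$.
\end{proof}

\section{The connections of low energy in
$\cU(\delta)$}\label{sectlow}

In this section we consider sequences of connections $A_\alpha$, where
$A_\alpha$ is measured with $g_{R_\alpha}$ and $R_\alpha\to\infty$. We
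write $u_\alpha$, $m_\alpha$, $r_\alpha$, $e_\alpha$ for the objects
attached to $A_\alpha$. The first lemma explains the function $V$.

\begin{lemma}\label{slice}
Fix $t$. Suppose that for each $\alpha$ we are given a smooth field $P$
of orthogonal projections of rank one on $M_t$, whose image has non-zero
degree, and which satisfies (\ref{control}) with $C$ independent of
$\alpha$. Then
\[
\liminf r_\alpha(t)\geq3/2 .
\]
Suppose in addition that $P'$ and $P''$ are two more fields of
orthogonal projections of rank one satisfying (\ref{control}), and that
$PP'$, $PP''$ and $P'P''$ tend uniformly to $0$. Then
\[
\liminf r_\alpha(t)\geq2 .
\]
\end{lemma}

\begin{proof}
We may assume that $r_\alpha(t)$ is bounded. Put
$\phi=\frac i{2\pi}F_{x_1x_2}$. It is Hermitian and traceless, and
$r_\alpha(t)\geq\int_{Y\times X}|\phi|^2$. The curvature of the
connection induced on the image of $P$ differs from $\tr(FP)$ by a term
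quadratic in $\nabla P$. Integrate over $X$ and then over $Y$. By
(\ref{control}) and (\ref{varhol}),
\[
\Big|\deg P-\int_{Y\times X}\tr(\phi P)\Big|
\leq C'\int_{Y\times X}|F_{YX}|^2=O(R_\alpha^{-2}).
\]
Now $\tr(\phi P)=\tr(\phi(P-\frac13))$ and $|P-\frac13|^2=\frac23$. The
first assertion follows from the Cauchy--Schwarz inequality.

In the second case the same estimate holds for $P'$ and $P''$, and
\[
\tr(\phi P)^2+\tr(\phi P')^2+\tr(\phi P'')^2\leq(1+o(1))|\phi|^2
\]
because the three projections are almost orthonormal. For large
$\alpha$ the trivial bundle is the direct sum of their images, so the
three degrees add up to $0$. Hence at least two of them are non-zero,
and the second assertion follows.
\end{proof}

\begin{proposition}\label{barrier}
For every $\epsilon\in(0,\delta]$ there are $\eta>0$ and $R_0$ with the
following property. Suppose that $R\geq R_0$ and that
$A\in\cU(\delta)$ satisfies
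\[
\sup|F_A|\leq3,\qquad\YM(A)\leq J(\gamma)+\eta .
\]
Then
\begin{enumerate}
\item $\int_t^{t+1/R}e_A\leq\epsilon$ for all $t$,
\item $A\in\cU(\epsilon)$,
\item the pull-back of $A$ to $Y\times X\times\bR$ has no parallel line
subbundle.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a sequence $A_\alpha\in\cU(\delta)$ with $R_\alpha\to\infty$,
$\sup|F|\leq3$ and $\limsup\YM(A_\alpha)\leq J(\gamma)$. It suffices to
show that the three conclusions hold along a subsequence. After
translating we may assume $A_\alpha\in\cU_0(\delta)$.

{\em The limit loop.} By Lemma \ref{estu}(1), the maps
$t\mapsto u_\alpha(\cdot,t)$ are uniformly H\"older of exponent $1/2$
for the $L^2$-distance between maps $Y\times X\to\cQ$. Every $t$ is
within $O(R_\alpha^{-1/2})$ of a time $t'$ with
$r_\alpha(t')\leq R_\alpha^{1/2}$. By Lemma \ref{estu}(3), the diameter
of $u_\alpha(M_{t'})$ tends to $0$ uniformly for such $t'$. So the
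$L^2$-distance from $u_\alpha(\cdot,t)$ to the compact set of constant
maps tends to $0$ uniformly in $t$.

By the Arzel\`a--Ascoli argument, after passing to a subsequence, there
is a loop $u:S\to\cQ$ such that $u_\alpha(\cdot,t)$ converges in $L^2$
to the constant $u(t)$, uniformly in $t$. We have
$d(u(t),\gamma(t))\leq\delta$, and $u$ takes values in $\cN$ by Lemma
\ref{estu}(2). We may also assume that $m_\alpha$ converges weakly in
$L^2(S)$ to a function $m$. Then $u$ has finite energy and
$|u'|\leq m$.

{\em The lower bound.} We claim that for every $t$
\begin{equation}\label{potential}
\liminf r_\alpha(t)\geq V(u(t)).
\end{equation}
Choose a sign with $t\in S_\pm$. By \ref{defU}(b) and the definition of
$\cU_0(\delta)$, Lemma \ref{slice} applies to $P=P(U,\gamma_\pm(t))$.
This proves the claim if $u(t)$ is singular.

Suppose that $u(t)$ is the class of a regular point $z$. It is enough to
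consider subsequences along which $r_\alpha(t)$ is bounded. Then
$u_\alpha\to u(t)$ uniformly on $M_t$ by Lemma \ref{estu}(3). At the
pair given by $z$, the map $P$ projects onto one of the coordinate
lines. Let $j'$ and $j''$ be the indices of the other two, and put
$P'=P(U,z_{j'})$ and $P''=P(U,z_{j''})$. For large $\alpha$ these are
defined on $M_t$, and they satisfy the additional hypothesis of Lemma
\ref{slice}. This proves (\ref{potential}).

By weak lower semicontinuity and Fatou's Lemma, for every measurable
$I\subset S$,
\begin{equation}\label{liminf}
\liminf\int_Ie_\alpha\geq\int_I\big(|u'|^2+\liminf r_\alpha\big)
\geq\int_I\big(|u'|^2+V(u)\big).
\end{equation}
Taking $I=S$ gives $J(u)\leq J(\gamma)$. By \ref{defU}(a) we have
$u(t)=\gamma(t-\tau)$ with $|\tau|\leq\tau_0$. So equality holds in
(\ref{liminf}) for $I=S$, and
\begin{equation}\label{equal}
\liminf r_\alpha(t)=V(\gamma(t-\tau))\quad\hbox{for almost all }t.
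\end{equation}

{\em Proof of (1).} Applying (\ref{liminf}) to the complement of an arc
$I$ gives
\[
\limsup\int_Ie_\alpha\leq\int_I\big(|u'|^2+V(u)\big)\leq3|I|.
\]
Cover $S$ by finitely many open arcs of length less than $\epsilon/3$.
For large $\alpha$ every arc of length $1/R_\alpha$ lies in one of
them, and (1) follows.

{\em Proof of (2).} The last argument works for every $\epsilon$. By
Lemma \ref{estu}(3), the diameter of $u_\alpha(M_t)$ therefore tends to
$0$ uniformly in $t$. So $u_\alpha$ converges to $\gamma(t-\tau)$
uniformly on $M$.

It remains to check that the image of $P(U,\gamma_\pm(t-\tau))$ has
degree $\pm1$ on $M_t$ when $t-\tau\in S_\pm$. By continuity, one value
of $t-\tau$ in each component of $S_\pm$ suffices. Let $t$ be the
midpoint of that component. By the choice of $\tau_0$, the projections
$P(U,\gamma_\pm(t-\tau))$ and $P(U,\gamma_\pm(t))$ agree when $U$ is in
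the class $\gamma(t-\tau)$. For large $\alpha$ they are thus uniformly
close on $M_t$, so their images are isomorphic. The second image is
$L_\pm$, which has degree $\pm1$.

{\em Proof of (3).} If (3) fails for infinitely many $\alpha$, we may
assume from the beginning that it fails for all of them. Let $N$ be the
parallel line subbundle. Its degree does not depend on $t$. We may
assume that this degree is different from $1$ for all $\alpha$, or
different from $-1$ for all $\alpha$.

In the first case let $t\in I_1\subset S_+$. The line $N$ is preserved
by $U_1$, $U_2$ and their adjoints, so it is an eigenline of
$K(U,\gamma_+(t))$. At each point it is therefore equal or orthogonal
to $L_+$. Since $M_t$ is connected and the degrees differ, it is
orthogonal to $L_+$ everywhere. Apply Lemma \ref{slice} to the
projections onto $L_+$, onto $N$ and onto the orthogonal complement of
their sum. We obtain $\liminf r_\alpha(t)\geq2$ on $I_1$. This
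contradicts (\ref{equal}) on $I_1\cap(I_1+\tau)$. The second case is
the same, with $I_3\subset S_-$ and $L_-$.
\end{proof}

\section{The local minimum and its holonomy group}\label{sectmin}

We now prove Theorem \ref{main}.

\subsection{} Let $s_0$ and $C_1$ be the constants of Appendix
\ref{appflow}. Fix $\epsilon\leq\delta/2$ with $C_1\epsilon\leq1/4$,
and take $\eta$ and $R_0$ from Proposition \ref{barrier}. Let
$R\geq R_0$ be so large that the connection of Lemma \ref{test} has
$\sup|F|<1$ and energy less than $J(\gamma)+\eta/2$.

Let $g$ be a translation-invariant metric with
$\frac12g_R\leq g\leq2g_R$. We take it so close to $g_R$ that the set
\[
\cV=\{A\in\cU(\delta):\ \sup|F_A|_g\leq1,\ \
\YM_g(A)\leq J(\gamma)+\eta/2\}
\]
is not empty, and that the inequalities $\sup|F|_g\leq2$ and
$\YM_g\leq J(\gamma)+\eta/2$ imply the two inequalities required in
Proposition \ref{barrier}.

\subsection{} Let $A\in\cV$, and let $A_s$, for $0\leq s\leq s_0$, be
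its Yang--Mills flow for $g$. Along the flow the energy does not
increase and $|F|_g\leq2$. The set of $s$ with $A_s\in\cU(\delta)$ is
closed. It is also open, because such an $A_s$ lies in $\cU(\delta/2)$
by Proposition \ref{barrier}(2). Hence $A_{s_0}\in\cU(\delta/2)$.
Proposition \ref{barrier}(1), applied to $A$, and (\ref{smoothing})
give $\sup|F_{A_{s_0}}|_g\leq1/2$.

Apply this to a sequence which minimizes $\YM_g$ on $\cV$. At time
$s_0$ we obtain another minimizing sequence in $\cV$. By Appendix
\ref{appflow}, after gauge transformations, a subsequence of it
converges smoothly. The limit $A$ satisfies
\[
A\in\cU(\delta/2),\qquad\sup|F_A|_g\leq1/2,\qquad
\YM_g(A)=\inf_{\cV}\YM_g .
\]

Every $A'$ which is $C^1$-close to $A$ lies in $\cU(\delta)$ and has
$\sup|F_{A'}|_g\leq1$. If its energy were smaller than that of $A$, it
would belong to $\cV$, which is impossible. So $A$ is a local minimum.

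\subsection{} We determine the holonomy of $A$. After a translation we
may assume $A\in\cU_0(\delta)$. Let $G\subset SU(3)$ be the closure of
the holonomy group of the pull-back of $A$ to $Y\times X\times\bR$. By
Proposition \ref{barrier}(3), $G$ acts irreducibly on $\bC^3$. Since
the fundamental group is abelian, $A$ is not flat, and the identity
component $G^0$ is not trivial.

The group $G$ permutes the isotypic components of $G^0$ transitively,
and $G^0$ does not act by scalars. So either $G^0$ is irreducible, or
it has three distinct weight lines which $G$ permutes. An irreducible
connected closed subgroup of $SU(3)$ is $SU(3)$ or a conjugate of
$SO(3)$. There are thus two cases to exclude.

\begin{description}
\item[$G^0=SO(3)$] The normalizer of $SO(3)$ is its product with the
center of $SU(3)$. Every element of it has an eigenvalue whose cube is
$1$. For $U_1$ on $M_\ell$ this contradicts \ref{defU}(c).

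\item[$G$ permutes three lines] Parallel transport of these lines
defines a covering of degree three of $Y\times X\times\bR$. An element
of $SU(3)$ which induces a transposition of the lines has two opposite
eigenvalues. One which induces a $3$-cycle has the eigenvalue $1$. By
\ref{defU}(c), $U_1$ and $U_2$ therefore preserve each of the three
lines on $M_\ell$. So does $K(U,\gamma_+(\ell))$, and $L_+$ is at every
point one of the three lines. It is thus a section of the covering over
$M_\ell$. Since $M_\ell$ is a deformation retract, the section extends
to $Y\times X\times\bR$. This gives a parallel line subbundle, contrary
to Proposition \ref{barrier}(3).
\end{description}

Hence $G=SU(3)$. The Lie algebra of the holonomy group is non-zero and
invariant under $G$, so it is $\mathfrak{su}(3)$. This proves part (1)
of Theorem \ref{main}.

\subsection{} Let $A$ be a local minimum on a closed Riemannian manifold
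$T$, and let $Z$ be a closed connected Riemannian manifold. If a
connection $A'$ on $T\times Z$ is $C^1$-close to the pull-back of $A$,
then all its restrictions to the slices $T\times\{b\}$ are $C^1$-close
to $A$. Discarding the other components of the curvature gives
\[
\YM(A')\geq\int_Z\YM(A'|_{T\times\{b\}})\,db
\geq\operatorname{vol}(Z)\YM(A).
\]
The right-hand side is the energy of the pull-back. So the pull-back is
a local minimum, and it has the same holonomy group as $A$. This proves
part (2) and gives examples on flat tori of every dimension $n\geq5$.

Conversely, an example in dimension $n\leq4$ would give one on a flat
four-torus in the same way. By Stern's theorem it would be self-dual or
anti-self-dual. It would then be flat, because the bundle is trivial,
and its holonomy group would be abelian. This completes the proof of
Theorem \ref{main}.\qed

\section{Appendix}\label{sectapp}

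\subsection{The distance between commuting pairs}\label{appdist}

We use the argument of Hoffman and Wielandt \cite{hw}. For
$\zeta,\zeta'\in\bC$ put
\[
4\pi^2D(\zeta,\zeta')^2=|e^{2\pi i\Re\zeta}-e^{2\pi i\Re\zeta'}|^2
+|e^{2\pi i\Im\zeta}-e^{2\pi i\Im\zeta'}|^2 .
\]
Let $U$ and $U'$ be the diagonal pairs given by $z,z'\in\fa$. For
unitary $h$,
\[
\sum_\nu|U_\nu h-hU'_\nu|^2=4\pi^2\sum_{j,k}|h_{jk}|^2D(z_j,z'_k)^2 .
\]
The matrix $(|h_{jk}|^2)$ is doubly stochastic, hence a convex
combination of permutation matrices. Therefore
\[
d(U,U')^2=\min_{\sigma}\sum_jD(z_j,z'_{\sigma(j)})^2 ,
\]
where $\sigma$ runs over the permutations of the three indices.

The ratio of $D(\zeta,\zeta')$ to the distance from $\zeta-\zeta'$ to
$\Gamma$ tends to $1$ as either of them tends to $0$. If the three
differences $z_j-z'_{\sigma(j)}$ are close to elements of $\Gamma$,
then these elements add up to $0$. So the ratio of $d$ to the quotient
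distance on $\cN$ tends to $1$ as either of them tends to $0$. Every
commuting pair can be diagonalized. It follows that $\cN$ maps
homeomorphically onto the classes of commuting pairs, and that speeds
are preserved.

\subsection{Lipschitz functions of small energy}\label{apposc}

For every $\epsilon>0$ there is $\theta>0$ such that, for all $R\geq1$,
a function $f$ on $Y\times[0,R]^3$ with Lipschitz constant at most $1$
and $\int|df|^2\leq2\theta$ has oscillation at most $\epsilon$.

To see this, let $\bar f$ be the average of $f$ over $Y$, and let $c$
be the mean of $\bar f$. The Poincar\'e inequality on $Y$ and the
Sobolev--Poincar\'e inequality on the cube give
\[
\|f-\bar f\|_{L^2}\leq C\|df\|_{L^2},\qquad
\|\bar f-c\|_{L^6}\leq C\|df\|_{L^2}.
\]
The constant does not depend on $R$, because the second inequality is
scale-invariant in dimension three. So the $L^2$-norm of $f-c$ on the
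product of $Y$ with any unit cube is $O(\sqrt\theta)$. On this fixed
domain, a function with Lipschitz constant at most $1$ and small
$L^2$-norm is uniformly small.

\subsection{The Yang--Mills flow for a short time}\label{appflow}

We use the following standard facts about the flow
$\partial_sA_s=-d_{A_s}^*F_{A_s}$ on a closed flat manifold (see
\cite[Section 6.3]{dk} and \cite[Section 2]{weinkove}). For smooth
initial data it has a smooth solution, which continues as long as the
curvature is bounded. The energy does not increase, and
\[
(\partial_s-\Delta)|F|^2\leq C_0|F|^3,
\]
where $C_0$ depends only on the dimension and the group. A bound for
$|F|$ on $[0,s_0]$ gives bounds for all the $|\nabla^kF|$ at time
$s_0$. Finally, a sequence of connections with uniform bounds on all
the $|\nabla^kF|$ has a subsequence which converges smoothly after
gauge transformations (\cite{uhlenbeck}, \cite[Section 4.4]{dk}).

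By the maximum principle there is an absolute constant $s_0>0$ such
that, if $\sup|F_A|_g\leq1$, the flow on $(M,g)$ exists on $[0,s_0]$
with $|F|_g\leq2$. Then $e^{-2C_0s}|F|_g^2$ is a subsolution of the heat
equation. On the universal cover, $|F_{A_{s_0}}|_g^2$ is therefore at
most $e^{2C_0s_0}$ times the convolution of $|F_A|_g^2$ with the
Euclidean heat kernel at time $s_0$.

Suppose that $\frac12g_R\leq g\leq2g_R$. Tile the universal cover by
coordinate cubes of side $1$ for $g_R$. The interior of each cube
embeds in a slab $Y\times X\times[t,t+1/R]$. Summing the Gaussian
weights over the cubes gives
\begin{equation}\label{smoothing}
\sup|F_{A_{s_0}}|_g^2\leq C_1\sup_t\int_t^{t+1/R}e_A ,
\end{equation}
with a constant $C_1$ independent of $R$, $g$ and $A$.

\end{document}
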